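\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\title{Morphing Rectangular Duals\\ in a Linear Number of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A rectangular dual represents a plane graph by a tiling of a rectangle with
rectangles. Chaplick, Kindermann, Klawitter, Rutter, and Wolff showed how to
morph between two rectangular duals of an $n$-vertex graph, through tilings by
convex polygons with at most five corners, using $\Oh(n^2)$ linear steps and
$\Oh(n^3)$ time.

We reduce the number of steps to $\Oh(n)$, which is worst-case optimal, and the
time to $\Oh(n^2)$. Our morphs also use convex polygons with at most five
corners, stay on an $\Oh(n)\times\Oh(n)$ grid between steps, and execute the
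minimum number of rotations. Their feature resolution is
$\Oh(n^{1+\varepsilon})$ for any fixed $\varepsilon>0$. The earlier resolution
bound of $\Oh(n)$ can be kept with $\Oh(n\log^2 n)$ steps, and with $\Oh(n)$
steps if the maximum degree is bounded.

\keywords{morphing \and rectangular dual \and regular edge labeling \and grid size}
\end{abstract}

\section{Introduction}

To animate the change from one picture of a graph to another, one uses a
\emph{morph}, a continuous deformation during which the picture stays valid. In
a \emph{linear morph}, or \emph{step}, every defining point travels uniformly
from its old to its new position. One looks for morphs that consist of few steps
and need only a small grid.

For planar straight-line drawings with $n$ vertices, $\Theta(n)$ steps are
sufficient and sometimes necessary~\cite{Alamdari}. The same is true if all
faces have to stay convex~\cite{Convex,EricksonLin}, and for orthogonal
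drawings~\cite{GSV}. With a constant number of bends per edge, $\Oh(n)$ steps can
be combined with an $\Oh(n)\times\Oh(n)$ grid~\cite{BLS}. For contact
representations by right triangles~\cite{Triangles} and by
rectangles~\cite{CKKRW}, the known bounds on the number of steps are quadratic.
We obtain the optimal bound for rectangles.

\paragraph{Rectangular duals.}
A \emph{PTP graph} is a plane graph without separating triangles whose outer
face is a 4-cycle $v_{\mathrm S}v_{\mathrm W}v_{\mathrm N}v_{\mathrm E}$ and whose
inner faces are triangles. We assume $n\ge5$. Such a graph $G$ has a
\emph{rectangular dual}~\cite{KK}: a tiling of a rectangle by axis-parallel
rectangles, no four through one point, with adjacency graph~$G$. We identify
vertices with their rectangles. The inner rectangles tile a rectangle, and the
four outer ones form a frame below, left of, above, and right of it. As is
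implicit in~\cite{CKKRW}, we assume that the four contacts within the frame are
oriented alike in the two given duals. All drawings that we construct have a
frame of this type with thickness~1.

\paragraph{Regular edge labelings.}
A \emph{regular edge labeling (REL)} specifies for each inner edge $uv$ whether
$v$ is to lie below, right of, above, or left of~$u$. Around each inner vertex,
these four types must form non-empty intervals in counterclockwise (ccw) order,
and the edges at outer vertices must agree with the frame. Each rectangular dual
realizes a REL, and each REL can be realized on the $n\times n$ grid in linear
time~\cite{KantHe}.

A 4-cycle is \emph{separating} if it has vertices on both sides, and it is then
\emph{trivial} if just one vertex is inside. The rectangles inside a separating
4-cycle form a \emph{block}. In every rectangular dual, a block is a rectangle
with one side on each vertex of the cycle~\cite{EMSV,CKKRW}. Suppose that the
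edges of a 4-cycle are represented alternately by horizontal and vertical
segments. Then the block or single edge inside it can be turned by $90^\circ$,
which gives another REL. These \emph{rotations} are the edges of a distributive
lattice on the RELs of~$G$~\cite{Fusy}.

\paragraph{Important related work.}
Chaplick, Kindermann, Klawitter, Rutter, and Wolff~\cite{CKKRW} observed that
one linear morph connects any two rectangular duals with the same REL, and that
the REL cannot change while all regions are rectangles. They introduced
\emph{relaxed morphs}, in which $G$ is represented at all times by a tiling of a
rectangle with convex polygons of constant complexity. Their main theorem
provides, in $\Oh(n^3)$ time, a relaxed morph with $\Oh(n^2)$ steps and at most
five corners per polygon. It performs the rotations of a shortest lattice path
one at a time; Barrera-Cruz et al.~\cite{BHL} had used the lattice of Schnyder
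woods in a similar way. The morph preserves an $n\times n$ area bound and
\emph{feature resolution} $\Oh(n)$. Feature resolution is the length of the
longest segment divided by the smallest distance from a vertex of the drawing to
another vertex or to a non-incident segment.

For graphs without nontrivial separating 4-cycles, Chaplick et al.\ also execute
all currently available rotations in parallel, using 8-gons. They analyze this
as an approximation algorithm and derive no better worst-case bound from it.
They ask about nontrivial separating 4-cycles and about area bounds for parallel
rotations.

\paragraph{Contribution.}
We obtain the following bounds (Theorem~\ref{thm:main}), with no restriction on
separating 4-cycles. In every row, the polygons are convex with at most five
corners, and the number of rotations is minimum.
\begin{center}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|llll}
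 & steps & time & grid & resolution\\\hline
Chaplick et al.~\cite{CKKRW} & $\Oh(n^2)$ & $\Oh(n^3)$ & $n\times n$ & $\Oh(n)$\\
here, fixed $\varepsilon>0$ & $\Oh(n)$ & $\Oh(n^2)$ & $6n\times6n$ & $\Oh(n^{1+\varepsilon})$\\
here & $\Oh(n\log^2n)$ & $\Oh(n^2\log^2n)$ & $6n\times6n$ & $\Oh(n)$\\
here, max.\ degree $\Delta$ & $\Oh(\Delta n)$ & $\Oh(\Delta n^2)$ & $6n\times6n$ & $\Oh(n)$
\end{tabular}
\end{center}
Section~\ref{sec:lower} shows that $\Omega(n)$ steps can be necessary.

The contacts along one side of a rectangle can be rotated only one after
another. Our basic move, called a \emph{wave}, executes many such chains of
dependent rotations at once. We show that a wave takes $\Oh(1)$ steps on a linear
grid (Sect.~\ref{sec:wave}) and that $\Oh(n)$ waves connect any two RELs
(Sect.~\ref{sec:few}).

We use several known tools: height functions for lattices of
orientations~\cite{Propp,Felsner,Fusy}, the flippable items and separation
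components of Eppstein et al.~\cite{EMSV}, and the description of segment
lengths by flows~\cite{Tamassia}. Bounding the speed of parallel flips by
examining cycles is an idea of Barbosa and Gafni~\cite{BG}. Proofs of statements
marked ($\star$) are in the appendix.

\section{Morphing between Rectangular Duals}\label{sec:morph}

\subsection{Turning Many Contacts at Once}

Fix a rectangular dual with REL~$\cL$. A \emph{contact} is the segment
representing an inner edge, and its ends are \emph{junctions}. A junction is
\emph{inner} if its three rectangles are inner. A contact is \emph{free} if both
its ends are inner. The contacts of a block are those inside it and on its
boundary.

An \emph{angle} is a pair $(e,f)$ of contacts of an inner rectangle such that $f$
directly follows $e$ in ccw order. It is either \emph{flat} or a \emph{corner}.
We call both $(e,f)$ and $(f,e)$ \emph{hops} and give them \emph{costs}
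\[
 c(e,f)=0,\ c(f,e)=1 \text{ if flat},\qquad
 c(e,f)=1,\ c(f,e)=0 \text{ if a corner}.
\]
We say that $e$ \emph{waits for} $f$ if $c(e,f)=0$. Thus a contact waits for its
ccw successor on the same side of a rectangle, and the first contact of a side
waits for the last contact of the preceding side. At an inner junction, we write
$(l,r)$ for the flat angle and $m$ for the third contact. Then $l$ waits for $m$
and $r$, and $m$ waits for~$r$.

\begin{lemma}[$\star$]\label{lem:height}
The RELs of $G$ correspond bijectively to the integer functions $h$ on the
contacts that vanish on non-free contacts and satisfy $h(e)-h(f)\le c(e,f)$ for
all hops. The REL $\cL+h$ arises by giving each contact $e$ exactly $h(e)$ ccw
quarter turns. In it, the hop $(e,f)$ costs $c(e,f)-h(e)+h(f)$.
\end{lemma}

We call $h$ a \emph{height function}. It changes by at most 1 along a hop, so
$|h|\in\Oh(n)$. A set $A$ of free contacts is \emph{closed} if no contact in $A$
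waits for one outside~$A$. Equivalently, its indicator is a height function. We
write $\cL+A$ for the result of \emph{turning}~$A$.

Let $u$ be an inner rectangle, and let $\sigma$ be the part of its bottom side
between some junction and its lower right corner; $\sigma$ may be a point. A
\emph{comb} with \emph{host} $u$ is a closed set that consists of
\begin{itemize}
\item all contacts on $\sigma$,
\item some vertical contacts whose upper ends lie on $\sigma$, and
\item all contacts of some pairwise non-adjacent blocks whose top sides lie
on~$\sigma$;
\end{itemize}
see Fig.~\ref{fig:comb}. Rotating this definition gives combs in four
\emph{directions}. A \emph{wave} is a union of combs of one direction such that
no rectangle has contacts in two of them. We always describe the direction
defined above.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.5]
\draw (0,4) rectangle (4,5) (0,0) rectangle (1,4) (1,1) rectangle (2,4)
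      (2,2) rectangle (3,4) (3,3) rectangle (5,4);
\draw[line width=2pt] (1,4)--(4,4) (2,2)--(2,4) (3,3)--(3,4);
\node at (2,4.5) {$u$};
\begin{scope}[xshift=7.5cm]
\draw (0,0) rectangle (1,3.2) (0,3.2)--(0,6)--(2.8,6)--(2.8,5)
      (1,1)--(2.6,1)--(2.6,2.4)--(3.6,2.4)--(3.6,3.4)--(4.6,3.4)--(4.6,5)--(2.8,5);
\draw[line width=2pt] (1,3.2)--(2.8,5) (1.6,3.8)--(2.6,2.4) (2.2,4.4)--(3.6,3.4);
\node at (.9,4.9) {$u$};
\end{scope}
\begin{scope}[xshift=15cm]
\draw (0,2) rectangle (1,6) (0,0) rectangle (1,2) (1,1) rectangle (2,3)
      (1,3) rectangle (3,4) (1,4) rectangle (4,5);
\draw[line width=2pt] (1,2)--(1,5) (1,3)--(2,3) (1,4)--(3,4);
\node at (.5,4) {$u$};
\end{scope}
\end{tikzpicture}
\caption{A comb (bold) with three rails and two pegs before, during, and after
its turn.}
\label{fig:comb}
\end{figure}

The \emph{items} of a comb are its blocks and its remaining single contacts.
They are ordered from left to right along $\sigma$, and each waits for the next.
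The closed subsets of a comb are the final segments of this order. Such a
segment is a comb, and so is the rest once the segment has been turned. Hence,
if $B_1\subseteq B_2$ are closed subsets of a wave, then $B_2\setminus B_1$ is a
wave in $\cL+B_1$.

Let $A$ be a wave. We view each of its blocks as a single rectangle with four
contacts, and we call the other inner rectangles \emph{nodes}. Contacts outside
$A$ are \emph{plain}.

\begin{lemma}\label{lem:structure}
(i)~Every node has a plain contact on its bottom side and one on its right side.
(ii)~No two vertical contacts of $A$ form an angle.
(iii)~Around every node, the contacts in $A$ are consecutive.
\end{lemma}
\begin{proof}
It suffices to consider one comb. The host is the only node with a contact of
$A$ on its bottom side, and its other sides are plain. If the bottom side of a
node were contained in $A$, then so would be the last contact of its left side.
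If its right side were contained in $A$, then so would be the last contact of
its bottom side. Both are impossible, which gives~(i). All vertical contacts of
the comb have their upper end on $\sigma$, which gives~(ii).

Claim (iii) is clear for the host~$u$. A neighbor $v$ of $u$ can have in $A$ only
the contact $uv$ and the two contacts next to it. If it has both of the latter,
then $uv$ lies on~$\sigma$. Any other node meets $A$ only in bottom sides of
blocks. These lie on its top side and are consecutive because $A$ is closed.\qed
\end{proof}

\paragraph{Two networks.}
A vertical contact of $A$ outside the blocks is a \emph{peg}, and a horizontal
one is a \emph{rail}. These and the plain contacts have \emph{size}~1. A block of
$s$ rectangles counts as one peg between its left and right neighbors and one
rail between its lower and upper neighbors, both of size~$s$. Since a PTP graph
has $3n-11$ inner edges, the total size $D$ of all plain contacts, pegs, and
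rails is at most $3n-11$.

A node between two consecutive pegs of a comb is a \emph{tooth}. Its top side is
one rail of size~1. By closedness and Lemma~\ref{lem:structure}(ii), its left
side is one peg.

We define two networks on the nodes.
\begin{itemize}
\item $N_x$ has source $v_{\mathrm S}$ and sink $v_{\mathrm N}$. Its arcs cross
the plain horizontal contacts and the rails upwards, and the pegs to the right.
\item $N_y$ has source $v_{\mathrm E}$ and sink $v_{\mathrm W}$. Its arcs cross
the plain vertical contacts and the pegs to the left, and the rails upwards.
\end{itemize}
Interior-disjoint rectangles can be moved to infinity one at a time, without
collisions, in any given direction~\cite{GY}. The directions $(1,1)$ and $(-1,1)$
show that both networks are acyclic. In both, every node has an incoming plain
arc by Lemma~\ref{lem:structure}(i). Every node also has an outgoing arc that is
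not a rail. For $N_y$, take a contact of its left side. For $N_x$, note that if
its top side lies in $A$, then its right side ends with a peg.

A \emph{routing} chooses such an outgoing arc at every node. It is
\emph{$b$-good} if each path of chosen arcs uses pegs of at most $b$ combs. The
wave has \emph{load at most~$b$} if both networks have $b$-good routings.

Finally, there is a symmetry. Reflect a rectangular dual of $\cL+A$ in the line
$y=-x$. In the result, $A$ is again a wave with the same hosts, pegs, and rails.
Turning it gives the mirror image of $\cL$, and the networks $N_x$ and $N_y$ have
changed places.

\subsection{Morphing Between Rectangular Duals That Differ by a Wave}
\label{sec:wave}

\begin{proposition}\label{prop:wave}
Let $A$ be a wave in $\cL$, given with $b$-good routings, and let $\R$ and $\R'$
realize $\cL$ and $\cL+A$. In $\Oh(n)$ time we can compute a 7-step relaxed morph
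from $\R$ to $\R'$ whose polygons have at most five corners. The drawings between
the steps lie on the $6n\times6n$ grid. If $\R$ and $\R'$ have feature resolution
$\Oh(n)$, then the feature resolution is $\Oh((b+1)n)$ throughout.
\end{proposition}

The rails of a comb must stay collinear while they turn, so we need to control
their lengths. In a rectangular dual we cannot, because a tooth is as wide as
everything below it. We therefore tilt the pegs first.

\paragraph{Drawings from flows.}
Direct all contacts rightwards or upwards, as they lie in~$\cL$. A flow $x$ in
$N_x$ and a flow $y$ in $N_y$ assign to a plain horizontal contact $a$ the vector
$(x(a),0)$, to a plain vertical contact $(0,y(a))$, to a rail $(x(a),y(a))$, and
to a peg $(-x(a),y(a))$. Flow conservation at a node says exactly that its
boundary closes up. Each block becomes a parallelogram. For a block of size $s$,
fix an integer drawing of its interior that fills $[0,s]^2$, and map it affinely
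onto this parallelogram. Such a drawing exists since the block has $s-1$ inner
maximal segments.

With the lower left corner pinned, the resulting drawing depends linearly on
$(x,y)$. The width and height inside the frame are the values of the two flows.
The drawing is integral if each arc carries a multiple of its size.

\begin{lemma}\label{lem:flow}
Let $N$ be $N_x$ or $N_y$, possibly with some pegs or rails deleted or increased
in size. Choose an outgoing arc at every node. For an arc $a$, let $w(a)$ be the
total size of all arcs $a'$ such that $a$ lies on the path that starts with $a'$
and continues along chosen arcs. In linear time we can find a flow such that
\begin{itemize}
\item every arc carries a positive multiple of its size;
\item a peg or rail $a$ carries at most $w(a)$, and exactly its size if it is not
chosen;
\item the value of the flow is at most the total size of~$N$.
\end{itemize}
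\end{lemma}
\begin{proof}
Give every arc its size. In topological order, raise the chosen arc of each node
to the least positive multiple of its size for which the outflow is at least the
inflow. This arc then carries at most the inflow plus its own size. By
induction, every arc $a$ carries at most $w(a)$. In particular, the sink receives
at most the total size. Now, in reverse topological order, balance each node by
raising one incoming plain arc. This changes no peg, no rail, and no arc into the
sink.\qed
\end{proof}

\paragraph{The morph.}
We apply Lemma~\ref{lem:flow} four times. Let $x_0$ be a flow in $N_x$ without the
pegs, for any choice of arcs. Let $x_1$ be the flow in $N_x$ for the given
routing. For a comb $Q$ that has pegs, let $X_Q$ be the value of $w$, for this
routing, on its rightmost peg. At a tooth, the routing has to choose the next
peg. Hence $x_1\le X_Q$ on all pegs of~$Q$. Since the routing is $b$-good,
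\[
 \sum_Q X_Q\le (b+1)D .
\]

In $N_y$, replace the size of the rightmost peg of each comb $Q$ by its least
multiple that is at least $X_Q/(b+1)$. The total size is now at most $2D$. Using a
routing of $N_y$, compute a flow $y_0$ without the rails and a flow $y_1$ with
them. A tooth receives at least one unit through a plain arc and emits at most
one through its rail. So its left peg carries at least as much as its right peg.
It follows that
\begin{equation}\label{eq:slope}
 x_1(a)\le(b+1)\min\{y_0(a),y_1(a)\}\qquad\text{for every peg }a .
\end{equation}

The first three steps are
\[
 \R\;\longrightarrow\;(x_0,y_0)\;\longrightarrow\;(x_1,y_0)\;\longrightarrow\;(x_1,y_1).
\]
The drawing $(x_1,y_1)$ is \emph{half-turned}: both flows are positive on all
arcs and equal to the size on all rails. By symmetry, three steps lead from $\R'$
to another half-turned drawing, where we use the same drawings inside the blocks.
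The \emph{middle step} interpolates between the two half-turned drawings. All six
drawings are integral, with width and height at most $2D+2\le6n$.

\begin{lemma}[$\star$]\label{lem:distance}
Suppose that a convex polygon has edges of length at least $\delta$ and interior
angles in $[\alpha,\pi]$. Then each vertex has distance at least
$\delta\sin(\alpha/4)$ from each non-incident edge.
\end{lemma}

\begin{proof}[of Proposition~\ref{prop:wave}]
Consider a moment of the second, third, or middle step. The vector of a contact
stays in one closed quadrant and is a nonzero integer vector at both ends of the
step. Its length is therefore at least $1/\sqrt2$. Let $\varphi_e$ be the amount
by which the contact $e$ has turned ccw from its direction in~$\cL$. It is 0 for
plain contacts and lies in $[0,\pi/2)$ for pegs. All rails have the \emph{same}
value in $[0,\pi/4]$, because $x_1$ and $y_1$ equal the size on them and $y_0$
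vanishes.

At a corner $(e,f)$ of $\cL$, the interior angle is now
$\pi/2+\varphi_e-\varphi_f\in(0,\pi)$. At a flat angle $(e,f)$ of a node, it is
$\pi+\varphi_e-\varphi_f$. In the flat case, $e\in A$ implies $f\in A$; then both
are rails by Lemma~\ref{lem:structure}(ii), and the angle is still flat. So a
flat angle changes only if $e\notin A$ and $f\in A$, and then it is convex. By
Lemma~\ref{lem:structure}(iii), this happens at most once per node. The exterior
angles of a node still sum to $2\pi$. Hence every node is a positively oriented
convex polygon with at most five corners, and the rectangles in blocks are
positively oriented parallelograms. The winding numbers of all these polygons add
up to that of the outer boundary, which is a rectangle. So they tile this
rectangle, with the prescribed contacts.

In the second and third steps, \eqref{eq:slope} gives $\tan\varphi_f\le b+1$ for
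all $f$. Thus all interior angles are at least $\arctan(1/(b+1))$. In the middle
step they are at least $\pi/4$: at a corner $(e,f)$ with $f\in A$ we also have
$e\in A$, and one of the two has turned by exactly $\pi/4$. A closest pair of a
vertex and a non-incident segment lies on a common polygon, so
Lemma~\ref{lem:distance} gives feature resolution $\Oh((b+1)n)$.

The first step connects two rectangular duals with REL~$\cL$. It is
valid~\cite[Theorem~1]{CKKRW} and interpolates all lengths linearly, so it keeps
the resolution in $\Oh(n)$. The last three steps are symmetric to the first
three.\qed
\end{proof}

Every wave has load at most~$n$. To get a better resolution, we split waves into
parts of small load, which are turned one after another.

\begin{proposition}[$\star$]\label{prop:split}
For every integer $k\ge1$, a wave can be split into at most $(k+2)^2$ waves of
load at most $\lceil n^{1/k}\rceil$. If $G$ has maximum degree $\Delta$, it can
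also be split into $\Oh(\Delta)$ waves of load~0. The parts and their routings
can be found in $\Oh(k^2n)$ and $\Oh(\Delta n)$ time, respectively.
\end{proposition}

\subsection{Connecting Two RELs by Few Waves}\label{sec:few}

\begin{proposition}\label{prop:few}
Given RELs $\cL$ and $\cL'$ of an $n$-vertex PTP graph, we can compute in
$\Oh(n^2)$ time a sequence of $\Oh(n)$ RELs from $\cL$ to $\cL'$ such that, of any
two consecutive ones, one arises from the other by turning a wave.
\end{proposition}

We first assume that $G$ is \emph{reduced}: it has at least three inner vertices
and only trivial separating 4-cycles. Its blocks are then the inner rectangles of
degree~4. No two are adjacent, since their union would be a larger block. The
\emph{items} of $G$ are the blocks and the contacts that lie in no block. The
contacts of a block wait for each other in clockwise order, so height functions
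are constant on items. We also assume for now that $\cL'=\cL+h$ with $h\ge0$.

\paragraph{The algorithm.}
Let $\cL+g$ be the current REL, where initially $g=0$, and let
$U=\{e: g(e)<h(e)\}$. By Lemma~\ref{lem:height}, $U$ is closed in the current
REL. We work in \emph{rounds} until $U$ is empty. A round has one \emph{phase} for
each of the four directions. In a phase we take, for each host, the largest comb
of this direction that is contained in $U$, and we turn all these combs. The
largest comb exists because the union of two such combs is again one. It is found
by scanning one side of the host.

\begin{lemma}\label{lem:color}
The combs of a phase can be grouped into 12 waves in linear time.
\end{lemma}
\begin{proof}
Every contact of a comb determines the host. For a horizontal contact, the host is
the rectangle above it or, if that is a block, the rectangle above the block. For
a vertical contact, it is the third rectangle at the upper end. So the combs are
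disjoint. They share no junction either, since both would contain its
contact~$r$. Turning some of them thus leaves the others intact.

A comb with a contact of a rectangle $v$ contains the last contact of a side
of~$v$. So at most four combs have contacts of $v$; call each two of them
conflicting. Take any $t$ combs and contract each to a point. The conflicts at
$v$ can be drawn inside $v$ as two crossing-free families of curves. Hence the
conflict graph on these $t$ combs is a union of two planar graphs and has fewer
than $6t$ edges. Greedy coloring therefore needs at most 12 colors.\qed
\end{proof}

\paragraph{The number of rounds.}
In the following, costs always refer to the initial REL~$\cL$. A \emph{route} is a
sequence of free contacts joined by hops such that each visit to a block runs
clockwise along the block and repeats no contact. Hops of a route within a block
cost~0. A hop of a route is a \emph{right turn} if it goes clockwise along its
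rectangle and is preceded and followed by hops at other junctions.

\begin{lemma}\label{lem:route}
A route of cost $\kappa$ has $\Oh(n+\kappa)$ right turns.
\end{lemma}
\begin{proof}
First consider a cyclic route that visits at least two items, and none twice. We
claim that its cost $\kappa_0$ is at least 1 and that it has at most $\kappa_0+4$
right turns. If all its hops are at one junction, this holds because waiting at a
junction is acyclic. Otherwise each junction on it is used by one hop or by two
consecutive hops. Replace each such pair by a single hop. This destroys no right
turn, and it does not increase the cost, because waiting at a junction is
transitive.

The remaining contacts form a simple closed curve in a rectangular dual of~$\cL$.
At a ccw hop of cost $c$ the curve makes $c$ left quarter turns, and at a
clockwise hop it makes $c-1$. So its cost minus its number of clockwise hops is
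$\pm4$. This bounds the number of right turns. If $\kappa_0=0$, the curve bounds a
rectangle, traversed clockwise, and the region on its left changes only at the
four corners. It thus bounds a block, which is a single item. As the route visits
two items, some pair of hops of cost~0 was replaced. Such a pair has the form
$l,m,r$ and is replaced by a flat angle. But all four hops around the block are
corners. This proves the claim.

Now take any route. As long as it visits some item twice, choose two such visits
with no repetition between them. Cut out the cyclic route between them, and
reconnect both parts clockwise within the item. This preserves the total cost and
destroys $\Oh(1)$ right turns. By the claim, it happens at most $\kappa$ times, and
the cyclic routes have at most $5\kappa$ right turns in total. The route that
remains has $\Oh(n)$ hops.\qed
\end{proof}

An \emph{obstruction} for an item $I$ is a route that starts in $I$, has a right
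turn, begins and ends with a hop between different items, and in which each
contact currently waits for the next.

\begin{lemma}\label{lem:obstruction}
If an item $I\subseteq U$ is not turned during three consecutive rounds, then it
has an obstruction at some time during these rounds.
\end{lemma}
\begin{proof}
Suppose that it has none. Let $p$ be a junction of $I$ whose contact $r$, at the
start of a round, is not in~$I$. We show that $r$ is turned in this round.
Otherwise nothing changes at $p$, because the other two contacts wait for~$r$.
Rotate the picture so that the flat angle at $p$ is on the bottom side of a
rectangle $u$, and consider the start of the phase for this direction.

Let $\sigma$ run from $p$ to the lower right corner of $u$, with contacts
$r=e_1,\dots,e_j$. Let $m_i$ be the vertical contact that hangs from the right end
of $e_i$; it exists except possibly for $i=j$. Let $Q$ consist of all $e_i$, all
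$m_i$, and all blocks whose top side is some~$e_i$. A contact $e\in I$ waits for
$e_1$, and $e_1$ waits directly or indirectly for all of~$Q$. So $Q\subseteq U$. If
$Q$ were closed, it would be a comb, and $r$ would be turned.

Hence a contact of $Q$ waits for some $f\notin Q$. This does not happen at a
junction on $\sigma$, where $Q$ contains $\{r\}$, $\{m,r\}$, or all three contacts
of the junction. There are two cases left.
\begin{itemize}
\item It happens at the lower end of a contact $m_i$ that lies in no block. Take
the route $e,e_1,\dots,e_i,m_i,f$.
\item It happens at a lower corner of a block with top side $e_i$ and bottom side
$\bar e_i$. The block contains the contact $m$ of this junction, so $f$ is its
contact $r$, and $\bar e_i$ waits for~$f$. Take the route
$e,e_1,\dots,e_i,m_i,\bar e_i,f$.
\end{itemize}
In both cases $(e_i,m_i)$ is a right turn, so we have found an obstruction. This
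contradiction shows that $r$ is turned.

A contact at $p$ that has been turned while $I$ stays put waits for $I$ from then
on. So after two rounds, the contact $r$ of every junction of $I$ lies in~$I$. Then
$I$ is closed. A closed item is a comb, so $I$ is turned in the third round, a
contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:rounds}
The algorithm stops after $\Oh(n)$ rounds.
\end{lemma}
\begin{proof}
Group the rounds into \emph{epochs} of three. Suppose that an item $I_T$ is in $U$
at the start of epoch~$T$. For $t=T-1,\dots,1$, we define an item $I_t$ that is in
$U$ at the start of epoch~$t$. If $I_{t+1}$ is turned in epoch $t$, let
$I_t=I_{t+1}$. Otherwise let $I_t$ be the last item of an obstruction for
$I_{t+1}$ during epoch~$t$. It is in $U$ because $U$ is closed and only shrinks.

Let $g_t$ be the value of $g$ on $I_t$ at the start of epoch~$t$. In the first
case, $g_{t+1}-g_t\ge1$. In the second case, each hop $(e,f)$ of the obstruction
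satisfies $c(e,f)=g(e)-g(f)$ at that time, by Lemma~\ref{lem:height}. So the
obstruction costs at most $g_{t+1}-g_t$. These differences are nonnegative and sum
to at most $\max h\in\Oh(n)$. Hence the first case occurs $\Oh(n)$ times, and the
obstructions have total cost $\Oh(n)$. Join consecutive obstructions clockwise
within their common item. This gives a route of cost $\Oh(n)$ with a right turn
for each occurrence of the second case. Lemma~\ref{lem:route} yields
$T\in\Oh(n)$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:few}]
Let $G$ be reduced and $\cL'=\cL+h$. The inequalities in Lemma~\ref{lem:height}
are preserved under maxima, so $\cL^+=\cL+\max\{h,0\}$ is a REL. Run the algorithm
from $\cL$ to $\cL^+$ and from $\cL'$ to $\cL^+$, and reverse the second sequence.
By Lemmas~\ref{lem:color} and~\ref{lem:rounds}, this takes at most $K(\nu-1)$
waves, where $\nu=n-4$ and $K$ is a constant.

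We prove the same bound for all PTP graphs by induction. If $\nu\le2$, there is no
free contact and hence only one REL. Otherwise we may assume that there is a
nontrivial separating 4-cycle~$C$. Let $G^{\mathrm{in}}$ consist of $C$ and its
interior, and let $G^{\mathrm{out}}$ arise from $G$ by contracting the interior to
a vertex~$v_C$. Since the interior is a block, a REL of $G$ amounts to a REL of
$G^{\mathrm{out}}$ together with a REL of $G^{\mathrm{in}}$ relative to the
frame~$C$. We transform the two one after the other.

A wave of $G^{\mathrm{in}}$ is a wave of~$G$. A wave of $G^{\mathrm{out}}$ contains
none or all of the four contacts of~$v_C$. In the latter case $v_C$ lies in one of
its blocks, by Lemma~\ref{lem:structure}(i). In both cases, expanding $v_C$ gives
a wave of~$G$. The bound follows from
$(\nu^{\mathrm{in}}-1)+(\nu^{\mathrm{out}}-1)=\nu-1$.

The recursive decomposition can be computed in linear time~\cite{EMSV}, and each
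round and each expansion of a wave takes $\Oh(n)$ time.\qed
\end{proof}

\begin{lemma}[$\star$]\label{lem:shortest}
Turning the waves of this sequence item by item gives a shortest path from $\cL$
to $\cL'$ in the lattice of RELs.
\end{lemma}

\subsection{Morphing Between Any Two Rectangular Duals}

\begin{theorem}\label{thm:main}
Let $\R$ and $\R'$ be rectangular duals of an $n$-vertex PTP graph $G$, and let
$k\ge1$ be an integer. In $\Oh(k^2n^2)$ time we can compute a relaxed morph from
$\R$ to $\R'$ with $\Oh(k^2n)$ steps and the following properties.
\begin{enumerate}
\item At all times, all polygons are convex and have at most five corners.
\item The morph executes the minimum number of rotations.
\item The drawings between consecutive steps lie on the $6n\times6n$ grid.
\item If $\R$ and $\R'$ have feature resolution $\Oh(n)$, then the feature
resolution is $\Oh(n^{1+1/k})$ at all times.
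\end{enumerate}
If $G$ has maximum degree $\Delta$, the same holds with $\Oh(\Delta n^2)$ time,
$\Oh(\Delta n)$ steps, and feature resolution $\Oh(n)$. The hidden constants do
not depend on $k$ or~$\Delta$.
\end{theorem}
\begin{proof}
Compute $\Oh(n)$ waves by Proposition~\ref{prop:few}, and split them by
Proposition~\ref{prop:split}. Realize every intermediate REL on the $n\times n$
grid, and apply Proposition~\ref{prop:wave} to each wave, forwards or backwards.
Splitting only regroups the items of a wave, so Lemma~\ref{lem:shortest} gives
property~2.\qed
\end{proof}

The choices $k=\lceil1/\varepsilon\rceil$ and $k=\lceil\log_2n\rceil$ give the
bounds listed in the introduction.

\section{A Matching Lower Bound}\label{sec:lower}

We adapt the rotation argument for straight-line drawings~\cite{Alamdari}.

\begin{theorem}\label{thm:lower}
For every $n=4q+5$ with $q\ge1$, some $n$-vertex PTP graph has two rectangular
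duals such that every relaxed morph between them has more than $(n-5)/16$ steps.
\end{theorem}
\begin{proof}
Start with a square. Surround the current rectangle by four new rectangles that
form a larger one, so that the new contacts at its upper left, upper right, lower
right, and lower left corners point left, up, right, and down, respectively. Do
this $q$ times and add the frame. Each of the $q$ enclosed blocks is closed, and
each hop leaves at most one of them. So the sum $h$ of their indicators is a
height function. It equals $q$ at the central square and 0 at the frame.

Consider a relaxed morph from this dual to one that realizes the REL given
by~$h$. Let $\tau(e)$ be the total signed angle by which the contact $e$ turns.
The interior angles vary continuously in $(0,\pi]$, so
$\tau(f)-\tau(e)=(h(f)-h(e))\pi/2$ for every angle $(e,f)$. Hence two values of
$\tau$ differ by $q\pi/2$. In one step, the vector of a contact moves along a
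segment that avoids the origin, so it turns by less than~$\pi$. More than $q/4$
steps are therefore needed.\qed
\end{proof}

In particular, quadratic time is optimal if all drawings are written out
explicitly.

\section{Concluding Remarks}

The worst-case number of steps of a relaxed morph is $\Theta(n)$, even with five
corners per polygon and a linear grid. We have not obtained $\Oh(n)$ steps and
feature resolution $\Oh(n)$ simultaneously for graphs of unbounded degree. Our
grid is also wider than that of~\cite{CKKRW} by a constant factor, and rectangles
inside a turning block become parallelograms.

The proof of Theorem~\ref{thm:lower} shows that every instance with height
function $h$ needs $\Omega(\max|h|)$ steps. We do not know whether
$\Oh(1+\max|h|)$ steps always suffice.

\appendix

\section{The Lattice of RELs}

Lemma~\ref{lem:height} restates known facts~\cite{Felsner,Fusy,EMSV} in the form
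that we need.

\begin{proof}[of Lemma~\ref{lem:height}]
Consider the plane graph whose vertices are the contacts and whose edges are the
angles. Its bounded faces correspond to the inner rectangles and the inner
junctions. Let $\cL'$ be a REL with costs~$c'$. In every REL, a rectangle has four
corners and an inner junction has two. So $c'-c$ sums to zero around every bounded
face, and there is an integer function $h$ with $c'(e,f)-c(e,f)=h(f)-h(e)$. At
non-inner junctions, all angles are corners in every REL. Hence $h$ is constant on
the non-free contacts, and we make it 0 there. The inequalities say that
$c'\ge0$. The contacts on the frame keep their directions, and the costs determine
the relative directions of consecutive contacts. So $e$ is turned by $h(e)$
quarter turns.

Conversely, let $h$ satisfy the conditions, and turn the contacts accordingly.
Around each inner vertex, the direction then advances by zero or one quarter turn
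at each angle, and by four in total. Nothing changes at the outer vertices. So the
result is a REL.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:shortest}]
The four contacts leaving a closed item are alternately horizontal and vertical,
so turning the item is a rotation. In a reduced graph, the algorithm turns an item
only ccw if $h>0$ on it, and only clockwise if $h<0$. In the recursion, items
turned in $G^{\mathrm{in}}$ are proper subsets of the block of $C$, whereas those
turned in $G^{\mathrm{out}}$ contain this block or are disjoint from it. So no
4-cycle of $G$ is rotated in both directions.

Rotating a 4-cycle $C$ adds $\pm\chi_C$ to the height function, where $\chi_C$ is
the indicator of the edges inside~$C$. It remains to show that the $\chi_C$, taken
over all cycles that can be rotated in some REL, are linearly independent. Then
$h$ determines the net number of rotations of each cycle, and no path is shorter
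than ours.

For each such $C$, pick an inside edge $e_C$ with an end on~$C$. Let $C'\ne C$ be
another such cycle with $\chi_{C'}(e_C)=1$. We claim that $C'$ encloses more edges
than~$C$. This is clear if $C$ encloses only~$e_C$. Otherwise $C$ encloses a block.
Hops along the boundary of this block have the same costs in all RELs, so
$\chi_{C'}$ is constant on the boundary. Thus $C'$ encloses the boundary, and
hence the whole block. Ordering the cycles by the number of enclosed edges now
makes the matrix $(\chi_{C'}(e_C))$ triangular with unit diagonal.\qed
\end{proof}

\section{Remaining Proofs Omitted in Section~\ref{sec:morph}}

\begin{proof}[of Lemma~\ref{lem:distance}]
Let $p$ be a vertex and $q$ a point on a non-incident edge. One of the two
boundary paths from $p$ to $q$ turns by a total of $\tau\le\pi$. Project it onto
the direction that bisects its first and last directions. All its pieces have
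nonnegative projection, so it suffices to find a full edge whose direction is
within $\pi/2-\alpha/4$ of the bisector. If $\tau\le\pi-\alpha/2$, the first edge
will do. Otherwise the directions cross this range, which has length
$\pi-\alpha/2$, in jumps of at most $\pi-\alpha$. So some piece other than the
first and the last lies in the range, and this piece is a full edge.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:split}]
Let $A$ be a wave in~$\cL$. For the second claim, repeatedly turn the last
remaining item of every comb. This takes $\Oh(\Delta)$ waves. In each of them, a
node has at most one contact that is not plain, with blocks viewed as single
rectangles. So none of its sides lies entirely in the wave, and both routings can
use plain arcs only.

For the first claim, let $b=\lceil n^{1/k}\rceil$. Fix a rectangular dual $S$ of
$\cL+A$ with coordinates in $\{0,\dots,n\}$. In $S$, the segment $\sigma$ of each
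comb is vertical, and the pegs extend from it to the right. The top side of a node
consists of its outgoing plain arcs and pegs in~$N_x$. In particular, a tooth has
its left side on $\sigma$, its top side is its outgoing peg, and its incoming peg
is leftmost on its bottom side. So the $x$-intervals of the pegs of a comb are
nested and grow along the order of its items.

For $1\le i\le n$, the \emph{level} of the vertical line $x=i-\frac12$ is the
largest $\ell$ such that $b^\ell$ divides~$i$. The level of a peg is the highest
level of a line that crosses it in~$S$. Levels lie in $\{0,\dots,k\}$ and do not
decrease along a comb. Let $A_\ell$ consist, in each comb, of the item with the
first peg of level at least $\ell$ and all later items. Then
$\emptyset=A_{k+1}\subseteq\dots\subseteq A_0\subseteq A$ are closed sets.

\smallskip\noindent\emph{Claim.}
If $A_{\ell+1}\subseteq B_1\subseteq B_2\subseteq A_\ell$ are closed, then the
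network $N_x$ of the wave $B_2\setminus B_1$ in $\cL+B_1$ has a $b$-good routing.
\smallskip

In the proof of the claim, nodes, pegs, rails, and plain arcs are those of~$A$.
Call the items in $B_1$ \emph{turned}, those in $B_2\setminus B_1$ \emph{active},
and the other items of $A$ \emph{idle}. The routing may use plain arcs, turned
pegs, idle rails, and active pegs, and only active pegs count towards the
bound~$b$. Inside a block that is not active, choose any upward contacts; all
resulting paths leave the block into the same node. At a node $v$, choose as
follows.
\begin{enumerate}
\item If a line of level greater than $\ell$ meets $v$ in $S$, choose the arc
through which one such line leaves $v$ at the top. It is plain or a turned peg.
\item Otherwise let $f$ be the leftmost arc on the top side of $v$ in~$S$. If $f$
is plain or a turned peg, choose it.
\item Otherwise $f$ is a peg that is not turned. The contact $e$ between $v$ and
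the host waits for $f$ in $\cL$, so it is not turned either. If $e$ is not active,
choose~$e$. If $e$ is active, then so is $f$, and we choose~$f$.
\end{enumerate}
Consider a path of chosen arcs. Once rule~1 applies, it applies at all later
nodes, and no further active peg is used. Let $\lambda(v)$ be the $x$-coordinate
of the left side of $v$ in~$S$. Under rules 2 and~3, the next node meets the
vertical line $x=\lambda(v)$. So, until rule~1 applies, $\lambda$ does not
increase, and the path stays in one of the strips into which the lines of level
greater than $\ell$ cut~$S$. This strip contains at most $b-1$ lines of
level~$\ell$.

Let $v$ be the first node at which the path takes an active peg of some comb $Q$,
and suppose that the path has a preceding node~$v'$. The rail $e$ between $v$ and
the host is active. By the definition of $A_\ell$, the node $v$ is a tooth whose
incoming peg has level at least~$\ell$. This peg waits for $e$, so it is not
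turned and has level exactly~$\ell$. By the choice of $v$, the path did not use it.
Nor is $v$ a host. Hence the path entered $v$ by rule~2 through a plain contact,
whose left end has $x$-coordinate $\lambda(v')$. This contact lies to the right of
the incoming peg of~$v$. So a line of level $\ell$ lies between $\lambda(v)$ and
$\lambda(v')$. This can happen for at most $b-1$ combs. Counting one more comb for
the start of the path proves the claim.

\smallskip
Now split $A$ into the waves $A_\ell\setminus A_{\ell+1}$ for $\ell=k,\dots,0$,
followed by $A\setminus A_0$. The last one has no pegs and thus load~0. Apply the
mirrored construction to each of the others, which splits it into at most $k+2$
waves. These have $b$-good routings in $N_y$ by the mirrored claim (or because
they have no pegs), and in $N_x$ by the claim itself. Each of the $\Oh(k)$
splittings takes $\Oh(kn)$ time, and each routing takes $\Oh(n)$ time.\qed
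\end{proof}

\end{document}
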